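\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

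\begin{document}

\title[Wild automorphisms of projective threefolds]
{Wild automorphisms of projective threefolds, a short proof of the theorem of Oguiso and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An automorphism of a projective variety is wild if it preserves no non-empty proper closed subset.
Oguiso and Zhang showed that a complex projective variety of dimension at most three with a wild
automorphism is an abelian variety or a Calabi-Yau threefold, and that the automorphism has zero entropy.
We give a short proof of their theorem. It does without threefold abundance, the maximal rationally
connected fibration and Lesieutre's theorem on automorphisms of positive entropy, and it does not
divide into cases according to the entropy. The hardest case is reduced to the fact that three
pairwise intersecting lines with linearly independent directions have a common point.
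\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, the ground field is $\C$, and varieties and curves are irreducible and reduced.
Following \cite{RRZ}, we say that an automorphism $\sigma$ of a projective variety $X$ is {\it wild}
if $\emptyset$ and $X$ are the only Zariski-closed subsets $Z$ with $\sigma(Z) = Z$.
Reichstein, Rogalski and J.~J.~Zhang met this condition in their work on projectively simple rings,
and they proposed the following (\cite[Conjecture 0.3]{RRZ}).

\begin{conjecture}\label{conj}
The only projective varieties with wild automorphisms are the abelian varieties.
\end{conjecture}

They proved it for curves and surfaces \cite[Theorem 6.5]{RRZ}. Kirson \cite{Ki} studied the case of
Kodaira dimension zero, and Cantat and Paris-Romaskevich \cite{CP} that of K\"ahler surfaces.
The purpose of this note is to give a simpler proof of the result in dimension three, which is due to
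Oguiso and D.-Q.~Zhang \cite[Theorem 1.2]{OZ}.

Two terms appear in its statement. A {\it Calabi-Yau manifold} is a smooth projective variety with
torsion canonical bundle and finite fundamental group. By the theorems of Gromov and Yomdin, an
automorphism of a smooth projective variety $X$ has {\it zero entropy} exactly when its spectral
radius on $H^*(X, \C)$ is $1$.

\begin{theorem}[Oguiso--Zhang]\label{main}
Let $\sigma$ be a wild automorphism of a complex projective variety $X$ with $\dim X \le 3$.
Then $X$ is an abelian variety or a three-dimensional Calabi-Yau manifold.
In both cases $\sigma$ has zero entropy.
\end{theorem}

The main task is to show that $K_X$ is numerically trivial. In \cite{OZ}, weak abundance for threefolds
and an equivariant maximal rationally connected fibration reduce this to two cases: $\PP^1$-bundles over
abelian surfaces, and families of rational surfaces over elliptic curves. The first case is divided
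according to the anticanonical Iitaka dimension of an elliptic ruled surface. The second is divided
according to whether $\sigma$ acts on the N\'eron-Severi lattice of the generic fibre hyperbolically,
parabolically or with finite order. The hyperbolic case rests on the product formula for dynamical degrees
and on Lesieutre's structure theorem \cite[Theorem 1.7]{Le}. The extension to K\"ahler threefolds by
Jia and Wang \cite{JW} also goes through the maximal rationally connected fibration.

We replace these tools and subdivisions by two arguments.
\begin{itemize}
\item[(a)]
If $X$ is irregular, it has a fibration over an abelian variety on which $\sigma$ is a translation.
The direct images of the bundles $\OO(mK_X)$ are then homogeneous. As a result, one pluricanonical or
anti-pluricanonical section on one fibre forces $K_X \equiv 0$ (Proposition \ref{key}).
This settles every case except that of a threefold with a divisorial Mori contraction.
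\item[(b)]
Let $D$ be the exceptional divisor of such a contraction. The suitably normalized classes of the curves on
$\sigma^n(D)$ lie on an affine line. Infinitely many of these lines meet pairwise, and no three are
coplanar, so they have a common point. This point is a $\sigma$-periodic curve class, and its existence
contradicts wildness (Section \ref{sect_bir}).
\end{itemize}
Theorem \ref{main} is the combination of Propositions \ref{trivial}, \ref{reduction}, \ref{fibre}
and \ref{bir}.

\begin{remark}\label{credit}
No result of \cite{OZ}, \cite{RRZ}, \cite{Ki} or \cite{Le} is assumed. Apart from textbook material, we
quote the Beauville-Bogomolov decomposition, Mori's description of a single extremal contraction, and the
structure of homogeneous vector bundles. Each is stated where it is used.

Several ideas do come from earlier work. Lemmas \ref{basic}, \ref{unip}, \ref{quotient} and \ref{ruled}
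are known, and are reproved in a few lines each. The treatment of the case $K_X \equiv 0$, including the
entropy estimate, follows \cite{OZ} and \cite{Ki}. For surfaces, the holomorphic Lefschetz formula is
combined with the Albanese map in \cite[\S 6]{CP}. Direct images of $\OO(-mK_X)$ on an elliptic curve
appear in \cite[\S 4]{OZ}, and a Mori contraction is used in \cite[\S 5]{OZ}. The plan of intersecting the
divisors $\sigma^n(D)$, and of moving an intersection curve to get a map to a surface, is Lesieutre's.
He carries it out under the assumption of positive entropy, using a nef eigendivisor and a local analysis
along invariant curves. Argument (b) needs none of these.
\end{remark}

\section{Preliminaries in any dimension}

When a morphism is equivariant, we write $\sigma$ for the automorphisms of both its source and its target.
An automorphism of an abelian variety need not fix the origin. It has the form $x \mapsto u(x) + a$ with $u$
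a group automorphism, called its {\it linear part}. We put $q(X) = h^1(X, \OO_X)$, and write $N^1(X)$ and
$N_1(X)$ for the real spaces of divisors and of $1$-cycles modulo numerical equivalence $\equiv$.

\begin{lemma}\label{basic}
{\rm (cf.~\cite{RRZ}, \cite[Lemma 2.5, Proposition 2.6]{OZ})}
Let $\sigma$ be a wild automorphism of a projective variety $X$.
\begin{itemize}
\item[(1)] $X$ is smooth, and $\sigma^m$ is wild for every $m \ge 1$.
\item[(2)] If $f : X \to Y$ is an equivariant morphism onto a projective variety, then $\sigma$ is wild
on $Y$ and $f$ is smooth.
\item[(3)] If $p : U \to X$ is an equivariant, surjective and generically finite morphism from a projective
variety, then $p$ is finite \'etale and $\sigma$ is wild on $U$.
\item[(4)] A line bundle $L$ with $\sigma^*L \cong L$ and $H^0(X, L) \ne 0$ is trivial.
\item[(5)] If $\dim X > 0$, then $\chi(\OO_X) = 0$.
\end{itemize}
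\end{lemma}

\begin{proof}
(1) The singular locus is a proper closed invariant subset. If a closed subset $Z$ is $\sigma^m$-invariant,
then $\bigcup_{i=0}^{m-1} \sigma^i(Z)$ is $\sigma$-invariant.

(2) The preimage of an invariant subset is invariant. The locus where $f$ is not smooth is closed and
invariant, and it is proper by generic smoothness.

(3) The largest open subset of $X$ over which $p$ is finite \'etale is non-empty and invariant, so it is $X$.
A non-empty closed invariant subset of $U$ maps onto $X$, so it equals $U$ for dimension reasons.

(4) The action of $\sigma$ on the projective space $|L|$ has a fixed point. This is an invariant effective
divisor, so it is zero.

(5) By (1), no $\sigma^n$ with $n \ge 1$ has a fixed point. By the holomorphic Lefschetz formula, the
alternating trace of $(\sigma^*)^n$ on $\bigoplus_i H^i(X, \OO_X)$ is zero for $n \ge 1$. By the
Cayley-Hamilton theorem the identity is a linear combination of these powers, so its alternating trace
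$\chi(\OO_X)$ is zero too.
\end{proof}

In view of (1), we shall freely replace $\sigma$ by a positive power.

\begin{lemma}\label{unip}
{\rm (cf.~\cite[Theorem 7.2]{RRZ}, \cite[Lemma 2.8]{Ki})}
Suppose that an automorphism $h$ of an abelian variety $A$ commutes with a wild automorphism $\sigma$.
Then the linear part $v$ of $h$ is unipotent. In particular, $\sigma$ has unipotent linear part and
zero entropy.
\end{lemma}

\begin{proof}
Let $N$ be the identity component of $\Ker (v-1)^{\dim A}$. The linear part of $\sigma$ commutes with $v$,
so both $\sigma$ and $h$ descend to $A/N$. On $A/N$ the map $v - 1$ is an isogeny. Hence the fixed points of
$h$ on $A/N$ form a non-empty finite set, which $\sigma$ preserves. By Lemma \ref{basic} (2), $A/N$ is a point,
that is, $v$ is unipotent. For the last assertion take $h = \sigma$ and use
$H^*(A, \C) = \bigwedge^* H^1(A, \C)$.
\end{proof}

\begin{lemma}\label{quotient}
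{\rm (cf.~\cite[Corollary 4.3, Theorem 7.2]{RRZ})}
Let $\sigma$ be a wild automorphism of a projective variety $X$ with $q(X) > 0$. Then there is an
equivariant morphism $g$ from $X$ onto an abelian variety $B \ne 0$ on which $\sigma$ is a translation.
\end{lemma}

\begin{proof}
Let $A \subseteq \Alb(X)$ be the image of the Albanese map. Then $\dim A > 0$ and $\sigma$ is wild on $A$,
so $A$ is smooth. The bundle $\OO(K_A)$ is the pullback of the Pl\"ucker bundle by the Gauss map of $A$.
It thus has sections, and is trivial by Lemma \ref{basic} (4). So the Gauss map is constant, and $A$ is a
translate of an abelian subvariety. By Lemma \ref{unip}, the linear part $u$ of $\sigma$ on $A$ is unipotent.
Take $B = A/(u-1)A$.
\end{proof}

A vector bundle on an abelian variety $B$ is {\it homogeneous} if it is isomorphic to all its translates.
By a theorem of Matsushima and Morimoto (see \cite[Theorem 4.17]{Mu}), such a bundle is a successive extension
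of line bundles in $\Pic^0(B)$. This gives the first of our two main arguments.

\begin{proposition}\label{key}
Let $g : X \to B$ be as in Lemma \ref{quotient}, and let $F$ be a (smooth, possibly disconnected) fibre of $g$.
If $H^0(F, mK_F) \ne 0$ for some integer $m \ne 0$, of either sign, then $K_X \equiv 0$.
\end{proposition}

\begin{proof}
We have $K_F = K_X|_F$. The function $x \mapsto h^0(g^{-1}(x), mK_X)$ on $B$ is upper semicontinuous and
$\sigma$-invariant, hence constant by wildness. So $\SV := g_*\OO(mK_X)$ is a non-zero vector bundle by Grauert's
theorem, and $\sigma^*\SV \cong \SV$. The translations preserving the isomorphism class of $\SV$ form a
constructible, hence closed, subgroup of $B$. This subgroup is $\sigma$-invariant, so it is $B$.

Thus $\SV$ is homogeneous, and it contains a line bundle $P \in \Pic^0(B)$. In other words,
$L := \OO(mK_X) \otimes g^*P^{-1}$ has a non-zero section. Since $P$ is invariant under translations,
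$\sigma^*L \cong L$. By Lemma \ref{basic} (4), $L$ is trivial, and so $mK_X \equiv 0$.
\end{proof}

\section{Preliminaries in dimension at most three}

In this section $\sigma$ is a wild automorphism of a projective variety $X$ with $\dim X \le 3$.
We first prove Theorem \ref{main} when $K_X \equiv 0$, and then reduce the rest to two cases.

\begin{lemma}\label{regular}
{\rm (cf.~\cite[Lemma 6.1]{OZ})}
If $\dim X > 0$ and $q(X) = 0$, then $\dim X = 3$, $K_X \sim 0$, and $\sigma$ has zero entropy.
\end{lemma}

\begin{proof}
Lemma \ref{basic} (5) gives $h^3(\OO_X) = 1 + h^2(\OO_X) > 0$. So $\dim X = 3$ and $h^0(K_X) > 0$.
Then $K_X \sim 0$ by Lemma \ref{basic} (4).

As $b_5(X) = b_1(X) = 0$, every class in $H^3(X, \C)$ is primitive. By the Hodge-Riemann relations, the
$\sigma$-invariant Hermitian form $\sqrt{-1} \int_X \alpha \wedge \overline{\beta}$ is definite on each
$H^{p, 3-p}(X)$. So the eigenvalues of $\sigma^*$ on $H^3(X, \C)$ have modulus $1$.
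Let $\lambda_1, \dots, \lambda_r$ be its eigenvalues on the even cohomology, with multiplicities.
For $n \ge 1$ the map $\sigma^n$ has no fixed point, so by the topological Lefschetz formula
$\sum_j \lambda_j^n$ is the trace of $(\sigma^*)^n$ on $H^3(X, \C)$. This is bounded in $n$.
Hence $\sum_j (1 - \lambda_j t)^{-1}$ has no pole in $|t| < 1$, which means that all $|\lambda_j| \le 1$.
\end{proof}

\begin{proposition}\label{trivial}
{\rm (cf.~\cite[Propositions 2.6 and 2.13]{OZ})}
Theorem \ref{main} holds if $K_X \equiv 0$.
\end{proposition}

\begin{proof}
By the Beauville-Bogomolov decomposition \cite{Be}, a smooth projective variety $X$ with $K_X \equiv 0$ has a
finite \'etale cover $A \times V$, where $A$ is an abelian variety and $V$ is simply connected with $K_V \sim 0$.
The Galois closure has the same form, so we may assume that the cover is Galois, with group $G$.
As $\pi_1(X)$ has only finitely many subgroups of each finite index, a power of $\sigma$ lifts to $A \times V$.
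The lift normalizes $G$, and after taking a further power it centralizes $G$.
It is wild by Lemma \ref{basic} (3).

Since $K_V \sim 0$, Hodge symmetry and Serre duality give $h^0(T_V) = q(V) = 0$. So the fibres of
$A \times V \to V$ are the orbits of the identity component of $\Aut(A \times V)$, and $\sigma$ descends to a
wild automorphism of $V$. By Lemma \ref{regular}, $\dim V$ is $3$ or $0$.

If $\dim V = 3$, then $\pi_1(X) \cong G$ is finite, so $q(X) = 0$. By Lemma \ref{regular}, $X$ is a Calabi-Yau
threefold and $\sigma$ has zero entropy.

If $\dim V = 0$, then $X = A/G$. The linear parts of the elements of $G$ have finite order and are unipotent
by Lemma \ref{unip}, so they are trivial. Thus $X$ is an abelian variety, and $\sigma$ has zero entropy by the
same lemma.
\end{proof}

We now recall Mori's theorem (\cite[Theorems 3.1 and 3.3]{Mo}, \cite[Theorems 1.32 and 3.7]{KM}).
Let $X$ be a smooth projective threefold with $K_X$ not nef. Then the closed cone of curves of $X$ has a
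$K_X$-negative extremal ray $R$, spanned by a rational curve. There is a unique morphism $\varphi : X \to Y$
with connected fibres onto a normal projective variety which contracts exactly the curves with class in $R$.
The divisor $-K_X$ is $\varphi$-ample, and $\varphi^*N^1(Y)$ is the hyperplane $R^{\perp}$. If $\dim Y = 3$, the
union of the contracted curves is a prime divisor $D$ which is negative on $R$, and either $\varphi(D)$ is a
point or $D \to \varphi(D)$ is a $\PP^1$-bundle over a smooth curve.

\begin{proposition}\label{reduction}
Suppose that $K_X \not\equiv 0$. Then $\dim X = 3$, and there is a smooth equivariant morphism $g : X \to B$
onto an elliptic curve whose fibres $F$ satisfy
\begin{equation*}\tag{$*$}
H^0(F, mK_F) = 0 \quad \text{for all } m \ne 0.
\end{equation*}
Moreover, $X$ has a $K_X$-negative extremal ray $R$ with $F \cdot R = 0$, and its contraction
$\varphi : X \to Y$ satisfies one of the following.
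\begin{itemize}
\item[(1)] $\dim Y \le 2$.
\item[(2)] $\varphi$ is birational, its exceptional divisor $D$ is a $\PP^1$-bundle over the smooth curve
$\varphi(D)$, and $g(D) = B$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{regular}, $q(X) > 0$. Lemma \ref{quotient} gives $g$, and Proposition \ref{key} gives $(*)$.
On a point or a smooth projective curve, one of $\pm K$ has a non-zero section. So $\dim F = 2$, which forces
$\dim X = 3$ and $\dim B = 1$. A smooth projective surface with nef canonical divisor has a non-zero
plurigenus \cite[Chapter VI]{BHPV}. So $(*)$ also shows that $K_X$ is not nef.

Take $R$ and $\varphi$ from Mori's theorem. As $g$ contracts rational curves, $F \cdot R = 0$.
Suppose that $\dim Y = 3$. If $g(D)$ were a point, then $D$ would be a connected component of a smooth fibre,
and $\OO_D(D)$ would be trivial. This is impossible because $D$ is negative on $R$. So $g(D) = B$. Then $D$
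contains a curve $C$ with $F \cdot C > 0$. Its class is not in $R$, so $\varphi(D)$ is not a point.
\end{proof}

Propositions \ref{trivial} and \ref{reduction} already contain the theorem of \cite{RRZ} on curves and surfaces.

\begin{corollary}\label{surface}
If $\dim X \le 2$, then $X$ is an abelian variety.
\end{corollary}

We shall also need one fact about ruled surfaces.

\begin{lemma}\label{ruled}
{\rm (cf.~\cite[Proposition 3.3]{OZ})}
If $\pi : S \to E$ is a $\PP^1$-bundle over an elliptic curve, then $H^0(S, -2K_S) \ne 0$.
\end{lemma}

\begin{proof}
Write $S = \PP(\SE)$. The bundle $\SW := \pi_*\OO(-K_S) = \Sym^2 \SE \otimes (\det \SE)^{-1}$ is self-dual,
so it has an indecomposable summand of degree $\ge 0$. If the degree is positive, this summand has a section by
Riemann-Roch. If it is zero, the summand contains a line bundle of degree zero \cite[Theorem 5]{At}.
Either way, $h^0(\SW \otimes P) > 0$ for some $P \in \Pic^0(E)$. By Riemann-Roch and Serre duality,
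$$h^0(\SW \otimes P) = h^1(\SW \otimes P) = h^0(\SW \otimes P^{-1}).$$
So both bundles $\OO(-K_S) \otimes \pi^*P^{\pm 1}$ have non-zero sections. Take their product.
\end{proof}

\section{Proof of Theorem \ref{main} when the contraction is of fibre type}

\begin{proposition}\label{fibre}
Alternative {\rm (1)} of Proposition \ref{reduction} is impossible.
\end{proposition}

\begin{proof}
We first use an argument of Wi\'sniewski (cf.~\cite[Theorem 2.2]{Wi}). Since $\dim Y \le 2$, the non-zero cubic
form $x \mapsto x^3$ on $N^1(X)$ vanishes on the hyperplane $R^{\perp} = \varphi^*N^1(Y)$. It vanishes on at most
three hyperplanes, and $\sigma$ permutes them. So a power of $\sigma$ preserves $R$ and descends to $Y$.
By Lemma \ref{basic} (2) and Corollary \ref{surface}, $\varphi$ is smooth and $Y$ is an abelian variety.

As $F \cdot R = 0$, the map $g$ factors through a surjection $Y \to B$. If $\dim Y = 1$, then $F$ is a finite
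union of fibres of $\varphi$, so $-K_F$ is ample. If $\dim Y = 2$, then the fibres of $Y \to B$ are disjoint unions
of elliptic curves, and those of $\varphi$ are isomorphic to $\PP^1$. So Lemma \ref{ruled} applies to each
component of $F$. Both conclusions contradict $(*)$.
\end{proof}

\section{Proof of Theorem \ref{main} when the contraction is birational}\label{sect_bir}

We call a curve on $X$ {\it numerically periodic} if its class in $N_1(X)$ is fixed by a positive power of $\sigma$.

\begin{lemma}\label{periodic}
Let $\sigma$ be a wild automorphism of a projective threefold $X$, and let $D \ne D'$ be prime divisors with
$D \cap D' \ne \emptyset$. Suppose that there is a numerically periodic curve $\Gamma$ with
$D \cdot \Gamma = D' \cdot \Gamma = 0$. Then $D \cdot \ell = 0$ for every rational curve $\ell$ on $X$.
\end{lemma}

\begin{proof}
Fix an ample divisor, and among all such curves $\Gamma$ choose one of least degree. We may assume that
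$\sigma$ fixes its class.

We first show that every effective integral $1$-cycle $\sum m_i C_i \equiv \Gamma$ is a single curve with
multiplicity one. The curves $\sigma^n(C_i)$, $n \in \Z$, have degree at most that of $\Gamma$, so they lie in
finitely many numerical classes. Hence some power $\sigma^k$, $k \ge 1$, fixes the class of $C_i$. By wildness
the curves $\sigma^{kn}(C_i)$ do not all lie in $D$. So $D \cdot C_i \ge 0$, and likewise $D' \cdot C_i \ge 0$.
Since $D \cdot \Gamma = D' \cdot \Gamma = 0$, all these numbers vanish. The assertion now follows from the
minimality of $\Gamma$.

Let $Z$ be an irreducible component of the Chow variety of effective $1$-cycles numerically equivalent to
$\Gamma$ (see \cite[I.3]{Ko}). It is projective. Write $\Gamma_z$ for the curve given by $z \in Z$, and put
$$U = \{(z, x) \in Z \times X \mid x \in \Gamma_z\}.$$
All fibres of $U \to Z$ are irreducible curves, so $U$ is a projective variety of dimension $\dim Z + 1$.
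After passing to a power, $\sigma$ acts on $Z$ and $U$. The image of the projection $p : U \to X$ is closed and
invariant, so $p$ is surjective.

Let $x \in D \cap D'$. A curve $\Gamma_z$ through $x$ meets $D$ and $D'$ and has degree zero on both, so it is
one of the finitely many components of $D \cap D'$. Thus $p^{-1}(x)$ is finite. It follows that $p$ is
generically finite and $\dim Z = 2$. By Lemma \ref{basic} (3) and (2), $p$ is finite \'etale and $\sigma$ is wild
on $U$ and on $Z$. By Corollary \ref{surface}, $Z$ is an abelian surface.

Now the normalization $\PP^1 \to \ell$ of a rational curve lifts to the \'etale cover $U$, and the induced map
$\PP^1 \to Z$ is constant. So $\ell$ is one of the curves $\Gamma_z$, and $D \cdot \ell = 0$.
\end{proof}

\begin{proposition}\label{bir}
Alternative {\rm (2)} of Proposition \ref{reduction} is impossible.
\end{proposition}

\begin{proof}
Let $\ell$ be a fibre of the ruling $D \to \varphi(D)$. For $n \ge 0$ put $D_n = \sigma^n(D)$ and
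$\ell_n = \sigma^n(\ell)$, so that $D_n \cdot \ell_n < 0$. Note that $\sigma$ fixes the numerical class of $F$.
We regard curves, and products of two divisors, as elements of $N_1(X)$.

The divisors $D_n$ are distinct because $\sigma$ is wild. Since $D_n$ is the union of the curves in the
extremal ray $\R_{\ge 0}\, \ell_n$, these rays are distinct too. Therefore {\it any three of the $\ell_n$ are
linearly independent}. Indeed, a non-trivial relation has coefficients of both signs, so it would express one of
the three as a non-negative combination of the other two, contrary to extremality.

Pairwise disjoint divisors among the $D_n$ are linearly independent in $N^1(X)$, as one sees by intersecting with
the $\ell_n$. So no infinite family of them is pairwise disjoint. By Ramsey's theorem for infinite graphs, there
is an infinite set $I$ of indices such that $D_i \cap D_j \ne \emptyset$ for all $i, j \in I$.

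\begin{claim}\label{lines}
There is a class $\gamma \in N_1(X)$ with $F \cdot \gamma = 1$ such that, for all $i \ne j$ in $I$, every curve
in $D_i \cap D_j$ is numerically a positive multiple of $\gamma$.
\end{claim}

\begin{proof}
The surface $D_n$ has Picard number two. It contains $\ell_n$, with $F \cdot \ell_n = 0$, and it contains a curve
of positive $F$-degree because $g(D_n) = B$. So the curves on $D_n$ span a plane $\Pi_n \subseteq N_1(X)$ with
$\Pi_n \cap F^{\perp} = \R\, \ell_n$, and
$$\Lambda_n := \{\xi \in \Pi_n \mid F \cdot \xi = 1\}$$
is an affine line with direction $\ell_n$.

Let $i \ne j$ be in $I$. As $X$ is smooth, $D_i \cap D_j$ is a non-empty union of curves. Such a curve $C$ has
$F \cdot C > 0$, since otherwise its class would lie in $\R\, \ell_i \cap \R\, \ell_j = 0$. So the non-parallel
lines $\Lambda_i$ and $\Lambda_j$ meet, and their unique common point is $\gamma_{ij} = C/(F \cdot C)$,
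whichever $C$ we take. For distinct $i, j, k \in I$ we have
$$(\gamma_{ij} - \gamma_{ik}) + (\gamma_{jk} - \gamma_{ij}) + (\gamma_{ik} - \gamma_{jk}) = 0.$$
The three terms are multiples of $\ell_i$, $\ell_j$ and $\ell_k$ respectively, so each of them is zero.
Hence all the $\gamma_{ij}$ are equal.
\end{proof}

In particular, $D_i \cdot D_j = e_{ij} \gamma$ with $e_{ij} > 0$ for $i \ne j$ in $I$.
Since $I$ is infinite, there is a non-trivial finite relation $\sum_{i \in I} a_i D_i \equiv 0$.
At least two of its coefficients are non-zero, say $a_j$ and $a_k$ with $j < k$.

\begin{claim}\label{zero}
The class $\gamma$ is fixed by $\sigma^{k-j}$, and $D_j \cdot \gamma = D_k \cdot \gamma = 0$.
\end{claim}

\begin{proof}
Intersecting the relation with $D_j$ and with $D_k$ shows that $D_j^2$ and $D_k^2$ are multiples of $\gamma$.
The cycle $F \cdot D$ is effective, non-zero and lies in $\Pi_0 \cap F^{\perp}$, so it is a positive multiple of
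$\ell$. Hence $c := -F \cdot D^2$ is positive. As $F \cdot D_n^2 = -c$ for every $n$, we get
$$D_j^2 = D_k^2 = -c\, \gamma.$$
Now $\sigma^{k-j}$ sends $D_j^2$ to $D_k^2$, so it fixes $\gamma$. It follows that
$D_j \cdot \gamma = D_k \cdot \gamma$; call this number $\delta$. Computing $D_j^2 \cdot D_k$ in two ways gives
$-c\, \delta = e_{jk}\, \delta$. Since $c$ and $e_{jk}$ are positive, $\delta = 0$.
\end{proof}

By the two claims, any curve $\Gamma \subseteq D_j \cap D_k$ is numerically periodic and satisfies
$D_j \cdot \Gamma = D_k \cdot \Gamma = 0$. Lemma \ref{periodic} then gives $D_j \cdot \ell_j = 0$,
whereas $D_j \cdot \ell_j < 0$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{main}.}
Propositions \ref{fibre} and \ref{bir} exclude both alternatives of Proposition \ref{reduction}.
Hence $K_X \equiv 0$, and Proposition \ref{trivial} applies. \qed
\end{setup}

\end{document}
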